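\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Strong edge-colouring and a forbidden long odd cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{strong chromatic index} $\chi_2'(G)$ of a graph $G$ is the least
number of induced matchings that cover its edges. Graphs of maximum degree
$\Delta$ can need $5\Delta^2/4$ of them, whereas $(1+o(1))\Delta^2$ suffice for
bipartite graphs. We show that excluding a single odd cycle length $\ell$
closes this gap, up to a term exponentially small in $\ell$. More precisely, if
$\ell\ge C\log(1/\varepsilon)$ is odd, where $C$ is an absolute constant, then
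$\chi_2'(G)\le(1+\varepsilon)\Delta^2$ for every $C_\ell$-free graph $G$ of
large enough maximum degree $\Delta$. This is an approximate colouring version
of a theorem of Cames van Batenburg, Kang and Pirot on strong cliques.
\end{abstract}

\section{Introduction}

Two edges of a graph $G$ \emph{conflict} if they share an end or are joined by
an edge. A \emph{strong edge-colouring} gives different colours to conflicting
edges, so its colour classes are induced matchings. The least possible number
of colours is the \emph{strong chromatic index} $\chi_2'(G)$. Erd\H{o}s and
Ne\v{s}et\v{r}il~\cite{Erd} conjectured that $\chi_2'(G)\le\frac54\Delta^2$ when
$G$ has maximum degree $\Delta$; blown-up $5$-cycles attain this value. After a
long line of work begun by Molloy and Reed~\cite{MR}, Cheng and Wang~\cite{CW}
recently proved the conjecture for $\Delta\ge1275$.

It has long been expected that odd cycles are responsible for the factor
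$\frac54$. The following is due to Faudree, Gy\'arf\'as, Schelp and Tuza.

\begin{conjecture}[\cite{FGST}]\label{conj:bip}
Every bipartite graph $G$ of maximum degree $\Delta$ has $\chi_2'(G)\le\Delta^2$.
\end{conjecture}

\noindent
Luo, Yu and Zhou have confirmed this asymptotically.

\begin{theorem}[\cite{LYZ}]\label{thm:LYZ}
Every bipartite graph $G$ of maximum degree $\Delta$ has
$\chi_2'(G)\le(1+o(1))\Delta^2$ as $\Delta\to\infty$.
\end{theorem}

\noindent
Their proof orders one side of the bipartition, and so uses a global property
of the graph. Mahdian proposed that a local hypothesis is enough.

\begin{conjecture}[\cite{Mah}; see also \cite{CKP}]\label{conj:Mah}
Every $C_5$-free graph $G$ of maximum degree $\Delta$ has $\chi_2'(G)\le\Delta^2$.
\end{conjecture}

\noindent
Cames van Batenburg, Kang and Pirot showed that cliques are no obstacle to
this, whichever odd length above $3$ is excluded. Write $\omega_2'(G)$ for the
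largest number of pairwise conflicting edges of $G$.

\begin{theorem}[\cite{CKP}]\label{thm:CKP}
Let $\ell\ge5$ be odd. Every $C_\ell$-free graph $G$ of large enough maximum
degree $\Delta$ has $\omega_2'(G)\le\Delta^2$.
\end{theorem}

For the strong chromatic index of these graphs we know of no published bound
better than the general one in~\cite{CW}. We prove that the optimal constant
tends to $1$ at least exponentially fast in $\ell$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every
$0<\varepsilon\le\frac12$ and every odd $\ell\ge C\log(1/\varepsilon)$. If $G$ is
a $C_\ell$-free graph of maximum degree $\Delta\ge\Delta_0(\varepsilon,\ell)$, then
\[
\chi_2'(G)\le(1+\varepsilon)\Delta^2 .
\]
\end{theorem}

\noindent
The graph $K_{\Delta,\Delta}$ shows that the leading $1$ cannot be lowered.
Since a bipartite graph is $C_\ell$-free for all odd $\ell$,
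Theorem~\ref{thm:main} contains Theorem~\ref{thm:LYZ}. It also has a fractional
consequence that holds for all degrees.

\begin{corollary}\label{cor:frac}
Let $\varepsilon$ and $\ell$ be as in Theorem~\ref{thm:main}. Every graph of
maximum degree $\Delta$ with no odd cycle of length at most $\ell$ has fractional
strong chromatic index at most $(1+\varepsilon)\Delta^2$.
\end{corollary}

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj:Mah}. It does not
give the constant $1$ for any fixed $\ell$. Our unoptimised proof has
$C=10^{10}$, so it says nothing about short cycles.

The starting point is the idea of Luo, Yu and Zhou~\cite{LYZ} that an induced
matching should be drawn from a random ordered star forest. Wang~\cite{Wan}
used such forests to obtain the bound $1.3332\Delta^2$ for general graphs of
large degree. Without a bipartition, the leaves of different stars may be
adjacent, so an edge of a star can be blocked at either end. We want these two
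blocking events to be independent. They are, if they depend on nearby choices
only and there is no short odd cycle.

To keep the dependence short, we form the stars in $O(\log(1/\varepsilon))$
rounds, and within each round we treat larger stars first. This order favours
some edges over others, but the surpluses and deficits cancel exactly at each
vertex. We then remove the bias by moving some matching edges from one
neighbour of a leaf to another. Because the bias is removed, rather than made
smaller than $\varepsilon$, logarithmically many rounds suffice. This is done in
Section~\ref{sec:girth}. In Section~\ref{sec:cycle} we pass to $C_\ell$-free
graphs by sampling vertices, and to colourings by a nibble argument in the
style of R\"odl~\cite{Rod}.

\subsection*{Notational conventions}

Graphs are finite and simple, logarithms are natural, and $x_+=\max\{x,0\}$.
We write $N(v)$ for the neighbourhood of $v$, and $N(W)=\bigcup_{w\in W}N(w)$.
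The graph $G^4$ joins the vertices at distance at most $4$ in $G$. A subset is
\emph{$\rho$-random} if it contains each element independently with
probability $\rho$.

Our random procedures use independent variables, each attached to a vertex. A
procedure is \emph{$R$-local} if its output at an edge is determined by the
part of the input, and the variables, within distance $R$ of that edge.

Besides the Chernoff and Hoeffding bounds, we use the Local Lemma in the
following form~\cite{AS}. Suppose that each of finitely many events has
probability at most $p$ and is mutually independent of all but at most $D$ of
the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.

\section{No short odd cycles}\label{sec:girth}

The next lemma is the core of the paper. It gives a random induced matching of
a $d$-regular graph that contains almost every edge with probability almost
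$1/d^2$. The matching is chosen locally, and it can be confined to a random
subgraph. Throughout, $0<\delta<1/100$ and $g=10^9\log(1/\delta)$.

\begin{lemma}\label{lem:main}
Let $0<\rho\le1$, let $d$ be large enough in terms of $\delta$ and $\rho$, and let
$q\ge1$. For some $R$ there is an $R$-local random procedure with the following
properties. Its input is a $d$-regular graph $G$ with no odd cycle of length at
most $g$, a proper $q$-colouring $\psi$ of $G^4$, and a set $H\subseteq E(G)$. Its
output is an induced matching $M$ of $G$ with $M\subseteq H$. If $H$ is
$\rho$-random, then every vertex $v$ satisfies
\[
\sum_{e\ni v}\bigl(1-d^2\Pr[e\in M]\bigr)_+\le6\delta d .
\]
\end{lemma}

\begin{proof}
Put
\[
\eta=10^{-8},\qquad b=\lceil\delta d\rceil,\qquad m=d+b,\qquad
p_i=\eta(1+\eta)^{i-1}/d .
\]
Let $L$ be the least integer with $(1+\eta)^L\ge1+1/\delta$. Then
$\sum_{i\le L}p_i\ge1/(\delta d)$ and $8L+1\le g$. Take $d$ so large that
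$p_L\le1$, $m\le(1+2\delta)d$ and $(1-\rho^2)^b\le\delta$. We ignore $H$ until the
end of the construction.

\medskip\noindent\emph{The stars.}
Initially all vertices are \emph{alive}. For an alive vertex $v$, let $a(v)$ be
its current number of alive neighbours, and let $D(v)=a(v)+b$. For a dead vertex
put $a(v)=0$. Let $\xi(v,i)$, for $v\in V(G)$ and $1\le i\le L$, be independent
indicator variables with $\Pr[\xi(v,i)=1]=p_i$.

There are $L$ rounds. Each consists of steps $(j,c)$, where $j$ runs from $d$
down to $0$ and, for each $j$, the colour $c$ runs from $1$ to $q$. In step
$(j,c)$ of round $i$ we \emph{examine} every alive vertex $x$ that has $a(x)=j$
and $\psi(x)=c$ and has not yet been examined in this round. If $\xi(x,i)=1$, then
$x$ \emph{fires}: it becomes a \emph{centre}, its alive neighbours become its
\emph{leaves}, and $x$ and its leaves die. Quantities mentioned in connection
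with a step are always evaluated just before that step.

The centres form a stable set. Vertices examined in the same step are at
distance at least $5$. Since $a(\cdot)$ never increases, downward induction on $j$
shows that every alive unexamined vertex has $a(v)<j$ once step $(j,q)$ is over.
Hence:
\begin{itemize}
\item[(P1)] when $x$ is examined, every alive vertex $v$ not yet examined in that
round has $D(v)\le D(x)$;
\item[(P2)] every vertex alive at the end of a round was examined in it.
\end{itemize}
We call the outcome of this process the \emph{history}.

\medskip\noindent\emph{The first matching.}
Condition on the history. Each centre $x$ has $D(x)$ \emph{slots}, namely its
leaves and $b$ blanks. It chooses a slot $\sigma(x)$ uniformly, independently of
the other centres.

We now replay the steps. For each alive vertex $v$ we maintain an event $F_v$,
read as ``$v$ is free'', with
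\begin{equation}\label{eq:free}
\Pr[F_v]=D(v)/m .
\end{equation}
Initially $F_v$ is the sure event. Suppose that $x$ fires, and that $v$ survives
this step and is adjacent to $k\ge1$ leaves of $x$. For a given $v$, there is at
most one such $x$ in the step, and $D(v)$ drops by exactly $k$. Replace $F_v$ by
\begin{align}
&F_v\setminus\{\sigma(x)\in N(v)\}
&&\text{if $v$ has not yet been examined in this round,}\label{eq:rule1}\\
&F_v\setminus\bigl(F_x\cap\{\sigma(x)\in N(v)\}\bigr)
&&\text{otherwise.}\label{eq:rule2}
\end{align}
The choice $\sigma(x)$ is independent of the current events $F_v$ and $F_x$. So,
by (P1), the event in~\eqref{eq:rule1} has probability
\[
\frac{D(v)}m\Bigl(1-\frac k{D(x)}\Bigr)\ge\frac{D(v)-k}m .
\]
The event removed in~\eqref{eq:rule2} has probability $k/m$, so the same lower
bound holds there. We restore~\eqref{eq:free} by intersecting with an event of
suitable probability, decided by a new independent \emph{trimming variable}
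attached to $v$.

Let $M_0$ consist of the edges $xy$ such that $x$ is a centre, $\sigma(x)=y$, and
both $F_x$ and $F_y$ hold when $x$ fires.

\begin{claim}\label{clm:matching}
$M_0$ is an induced matching. Given the history, if $y$ is a leaf of $x$, then
$\Pr[xy\in M_0]\ge a(y)/m^2$, with $a(y)$ evaluated when $x$ fires.
\end{claim}

Thus the edge $xy$ receives the share of all $a(y)$ edges that disappear with
$y$. To measure how fair this is on average over histories, define for each
ordered pair $(y,x)$ of adjacent vertices
\begin{align*}
s(y,x)&=\E\bigl[\,a(y)\text{ when $x$ fires, if $y$ is a leaf of $x$, and $0$ otherwise}\,\bigr],\\
c(y,x)&=\Pr\bigl[\,y\text{ becomes a leaf in a step just before which $x$ is alive}\,\bigr],
\end{align*}
and let $\beta(y,x)=s(y,x)-c(y,x)$.

\begin{claim}\label{clm:fair}
For every vertex $y$,
\begin{enumerate}
\item $\sum_{x\in N(y)}\beta(y,x)=0$;
\item $|\beta(y,x)|\le2\eta$ for all $x\in N(y)$;
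\item $\sum_{x\in N(y)}\bigl(1-c(y,x)-c(x,y)\bigr)_+\le\delta d$.
\end{enumerate}
\end{claim}

Let $Y$ be the set of leaves covered by $M_0$. For distinct $x,x'\in N(y)$, let
$A(y,x,x')$ be the event that the history has these three properties.
\begin{itemize}
\item The vertex $y$ is a leaf of $x$, and $x'$ is the next neighbour of $y$ to fire.
\item When $x$ fires, $a(y)\ge d/2$.
\item If $W$ is the set of centres other than $x$ that fire before $x'$, then
$N(W)$ contains at most $d/32$ vertices of $N(x)$ and at most $d/32$ of $N(x')$.
\end{itemize}
Let $\kappa(y,x,x')$ be the probability that $A(y,x,x')$ holds, $xy\in M_0$, and
$N(x')\cap Y=\{y\}$.

\begin{claim}\label{clm:switch}
$\kappa(y,x,x')\ge4\eta/d^3$.
\end{claim}

We finish the construction assuming the three claims, and prove them afterwards.

\medskip\noindent\emph{Removing the bias.}
Put $t(y,x,x')=(\beta(y,x)-\beta(y,x'))_+/d$, which is at most $4\eta/d$ by
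Claim~\ref{clm:fair}(ii). For each $y$, at most one of the events $A(y,x,x')$
holds. If one does, then $y$ takes $x'$ as its \emph{deputy} with probability
\[
\frac{t(y,x,x')}{m^2\,\kappa(y,x,x')},
\]
using a new independent variable. This ratio is at most $1$ by
Claim~\ref{clm:switch}. Obtain $M_1$ from $M_0$ by replacing $xy$ with $x'y$
whenever $xy\in M_0$, the leaf $y$ has deputy $x'$, and $N(x')\cap Y=\{y\}$.

In $M_1$, each vertex of the stable set $Y$ is matched to a centre that has no
other neighbour in $Y$. The centres form a stable set too, so $M_1$ is an induced
matching.

The replacement of $xy$ by $x'y$ has probability exactly $t(y,x,x')/m^2$. By
Claim~\ref{clm:fair}(i),
\[
\sum_{x'}\bigl(t(y,x,x')-t(y,x',x)\bigr)
=\frac1d\sum_{x'\in N(y)}\bigl(\beta(y,x)-\beta(y,x')\bigr)=\beta(y,x).
\]
By Claim~\ref{clm:matching}, therefore, $xy$ lies in $M_1$ with $y$ as its leaf
with probability at least $(s(y,x)-\beta(y,x))/m^2=c(y,x)/m^2$. Adding the two
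orientations gives
\begin{equation}\label{eq:M1}
\Pr[xy\in M_1]\ge\bigl(c(y,x)+c(x,y)\bigr)/m^2 .
\end{equation}

\medskip\noindent\emph{Staying inside $H$.}
The history and the deputies do not depend on the choices $\sigma(x)$, so generate
them first. Then declare slots \emph{present} as follows, using new independent
coins.
\begin{itemize}
\item A leaf $y$ of $x$ with deputy $x'$ is present if $xy\in H$ and $x'y\in H$.
\item A leaf $y$ of $x$ with no deputy is present if $xy\in H$ and a coin of bias
$\rho$ succeeds.
\item A blank is present if a coin of bias $\rho^2$ succeeds.
\end{itemize}
Each centre $x$ chooses $\sigma(x)$ uniformly among its present slots. If it has
none, we call it \emph{void} and it chooses uniformly among all its slots. Build
$M_0$ and $M_1$ as before, with the same trimming probabilities. Delete from $M_1$
every edge whose leaf belongs to a void centre, and call the result $M$. Then
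$M\subseteq H$.

Each edge consulted here joins a leaf to a centre, and is consulted only for
that leaf. So if $H$ is $\rho$-random, then, given the history and the deputies,
the slots are present independently with probability $\rho^2$. By symmetry, the
choices $\sigma(x)$ are then independent and uniform, and they are independent of
which centres are void. Hence $M_1$ has the same law as before. A centre is void
with probability at most $(1-\rho^2)^b\le\delta$, so~\eqref{eq:M1} gives
\[
d^2\Pr[xy\in M]\ge\frac{1-\delta}{(1+2\delta)^2}\bigl(c(y,x)+c(x,y)\bigr)
\ge(1-5\delta)\bigl(c(y,x)+c(x,y)\bigr).
\]
The inequality of the lemma now follows from Claim~\ref{clm:fair}(iii).

There are $L(d+1)q$ steps, and each passes information over a bounded distance.
So the history near a vertex, the events $F_v$, the trimming probabilities and the
numbers $s,c,\kappa$ are all determined within a distance that depends only on
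$L,d,q$. Thus the procedure is $R$-local for some $R$. It remains to prove the
claims.

\begin{proof}[Proof of Claim~\ref{clm:matching}]
Edges of $M_0$ from the same step do not conflict, as their centres are at
distance at least $5$. Suppose $xy\in M_0$, with centre $x$, and let $v$ be an end
of an edge of $M_0$ from a later step. Since $v$ survived the firing of $x$, it is
not adjacent to $x$. If it were adjacent to $y$, then either of the
rules~\eqref{eq:rule1} and~\eqref{eq:rule2} would make $F_v$ fail from then on.
So $M_0$ is an induced matching.

Fix the history, and attach $\sigma(x)$ to $x$. Say that an event has \emph{reach}
$r$ from $v$ if it is determined by the variables attached to vertices that are
joined to $v$ by a walk of even length at most $r$. We show by induction that
$F_v$ has reach $4i$ from $v$ throughout round $i$.

At the start of round $i$ it has reach $4i-4$. Until $v$ is examined, only
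rule~\eqref{eq:rule1} applies to it. This involves only the variables $\sigma(x)$
with $x$ at distance $2$ from $v$, and trimming variables of $v$. So $F_v$ has reach
$4i-2$ up to the time when $v$ is examined. In particular, $F_x$ has reach $4i-2$
from $x$ when $x$ fires. Rule~\eqref{eq:rule2} therefore leaves $F_v$ with reach
$4i$, which completes the induction.

Now let $y$ be a leaf of $x$. The event $F_x\cap\{\sigma(x)=y\}$ has probability
$1/m$ and reach $4L$ from $x$. The event $F_y$ has reach $4L$ from $y$. A vertex
joined to both $x$ and $y$ by even walks of length at most $4L$ would give an odd
closed walk, and hence an odd cycle, of length at most $8L+1\le g$. So the two
events depend on disjoint sets of variables, and
$\Pr[xy\in M_0]=D(y)/m^2\ge a(y)/m^2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:fair}]
Both $\sum_x s(y,x)$ and $\sum_x c(y,x)$ equal the expected value of $a(y)$ when
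$y$ becomes a leaf, counted as $0$ if it never does. This proves (i).

For (ii), let $Z$ equal $a(y)$ while $x$ and $y$ are both alive, and $0$ afterwards.
It never increases. Let $Z_i$ be its value at the start of round $i$, and let
$Z_{L+1}$ be its final value. Let $S_i$ be the value of $Z$ when $x$ is examined in
round $i$, or $0$ if $x$ is not examined. Let $C_i$ be the number of neighbours of
$y$ that are examined in round $i$ while $x$ and $y$ are both alive.

A vertex examined in round $i$ fires with probability $p_i$, whatever happened
before. Moreover, at most one neighbour of $y$ is examined in each step. Hence
\[
s(y,x)=\sum_{i=1}^Lp_i\,\E S_i,\qquad c(y,x)=\sum_{i=1}^Lp_i\,\E C_i .
\]
By (P2) and the monotonicity of $Z$, both $S_i$ and $C_i$ lie between $Z_{i+1}$ and
$Z_i$. Summing by parts, and using $p_{i+1}-p_i=\eta p_i$, we obtain
\[
|\beta(y,x)|\le\sum_{i=1}^Lp_i\,\E[Z_i-Z_{i+1}]
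\le p_1d+\eta\sum_{i=1}^{L-1}p_i\,\E Z_{i+1}
\le\eta+\eta\,c(y,x)\le2\eta .
\]

Part (iii) reflects the familiar fact that a random greedy stable set leaves
only small degrees behind; compare~\cite{BFS}. In the first step in which $x$ or
$y$ dies, one of them becomes a leaf. So $1-c(y,x)-c(x,y)$ is at most the
probability that both survive all rounds. The sum in (iii) is thus at most
$\E a^*$, where $a^*$ is the final value of $a(y)$. By (P2), in every round at least
$a^*$ neighbours of $y$ are examined while $y$ is alive. Therefore
\[
1\ge\Pr[y\text{ becomes a leaf}]\ge\sum_{i=1}^Lp_i\,\E a^*\ge\frac{\E a^*}{\delta d}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:switch}]
We first bound the probability of $A=A(y,x,x')$. Let $\tau=1/200$. As long as
$\sum_{j<i}p_j\le\tau/d$, we have $p_i\le2\eta/d$. So some initial segment of the
rounds splits into two consecutive windows, in each of which the $p_i$ sum to a
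number between $\tau/(3d)$ and $\tau/(2d)$. Call a vertex $v$ \emph{early} if
$\xi(v,i)=1$ for some round $i$ in these windows.

With probability at least $(\tau/(4d))^2$, the least $i$ with $\xi(x,i)=1$ lies in
the first window and the least $i$ with $\xi(x',i)=1$ lies in the second. Condition
on this, and let $W^*$ be the set of the other early vertices. It contains each
vertex with probability at most $\tau/d$.

For each $u\in\{x,x',y\}$, the probability that $W^*$ meets $N(u)$ is at most
$\tau$. Also $\E|N(W^*)\cap N(u)|\le\tau d$, so this intersection has more than $d/32$
vertices with probability at most $32\tau$. With probability at least
$1-99\tau>\frac12$, none of these six bad events occurs.

In that case $x$ and $x'$ have no early neighbours, since $G$ has no triangle. So
they fire in their respective windows. The vertex $y$ is not early, and its only
early neighbours are $x$ and $x'$. It becomes a leaf of $x$, and at that time its
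dead neighbours all lie in $N(W^*)$. Finally $W\subseteq W^*$. Hence $A$ holds, and
\begin{equation}\label{eq:A}
\Pr[A]\ge\frac{\tau^2}{32d^2}.
\end{equation}

Now fix a history in $A$, and let $U=N(x)\setminus N(W)$. All vertices of $U$ are
leaves of $x$. We have $y\in U$ and $|U|\ge31d/32$.

Every neighbour of $x'$ is a leaf of $x$, of $x'$, or of some $z\in W$. If
$xy\in M_0$, then $Y$ contains no other leaf of $x$ and no leaf of $x'$, because
$M_0$ is an induced matching. So consider a neighbour $y'$ of $x'$ that is a leaf of
some $z\in W$. There are at most $d/32$ of these.

Take the event $F_z$ at the time when $z$ fires. By
rules~\eqref{eq:rule1} and~\eqref{eq:rule2}, it depends on $\sigma(x)$ only through
events $\{\sigma(x)\in N(v)\}$ with $v\in W$. All of these fail when
$\sigma(x)\in U$. So $\Pr[F_z\cap\{\sigma(x)=u\}]$ is the same for every $u\in U$,
and is therefore at most $\Pr[F_z]/|U|$. As $\sigma(z)$ is independent of this event,
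\[
\Pr[xy\in M_0\text{ and }zy'\in M_0]
\le\frac{\Pr[F_z]}{|U|}\cdot\frac1{D(z)}=\frac1{m|U|}.
\]
By Claim~\ref{clm:matching} and $m\le2d$, the conditional probability that
$xy\in M_0$ and $N(x')\cap Y=\{y\}$ is at least
\[
\frac{d}{2m^2}-\frac{d/32}{m|U|}\ge\frac1{4m}-\frac1{31m}\ge\frac1{10d}.
\]
With~\eqref{eq:A}, this gives $\kappa(y,x,x')\ge\tau^2/(320d^3)>4\eta/d^3$.
\end{proof}

This completes the proof of Lemma~\ref{lem:main}.
\end{proof}

\section{No $\ell$-cycles}\label{sec:cycle}

In this section we deduce Theorem~\ref{thm:main}. The intermediate step is a
partial colouring that leaves few edges uncoloured in expectation.

\begin{lemma}\label{lem:nibble}
Let $\ell\ge g$ be odd. There is $R'$ such that, for all large $\Delta$, every
$C_\ell$-free graph of maximum degree at most $\Delta$ has a random partial strong
edge-colouring with the following properties.
\begin{enumerate}
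\item It uses a palette of at most $(1+\delta)\Delta^2$ colours.
\item The expected number of uncoloured edges at each vertex is at most $12\delta\Delta$.
\item The outcome at each edge is determined by independent variables attached
to the vertices within distance $R'$ of it.
\end{enumerate}
\end{lemma}

We first derive the main results from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\varepsilon/200$ and $C=10^{10}$, so that $\ell\ge g$. To turn the
expectation in Lemma~\ref{lem:nibble}(ii) into a bound at every vertex, we cover
$G$ by many induced subgraphs and colour them independently.

Choose a prime $p$ with $\Delta^{2/3}\le p\le2\Delta^{2/3}$. Map each vertex to an
independent uniform point of the affine plane $\mathbb F_p^2$. For a line $\Lambda$,
let $G_\Lambda$ be the subgraph induced by the vertices mapped into $\Lambda$. These
$p^2+p$ subgraphs cover $E(G)$, and each vertex lies in $p+1$ of them.

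Put $\Delta'=(1+\delta)\Delta/p$. By the Chernoff bound, a given vertex has degree
more than $\Delta'$ in some $G_\Lambda$ with probability at most
$(p+1)\exp(-\delta^2\Delta^{1/3}/6)$. This event depends only on the images of the
vertex and its neighbours. By the Local Lemma, we can fix a map for which every
$G_\Lambda$ has maximum degree at most $\Delta'$.

Apply Lemma~\ref{lem:nibble} to each $G_\Lambda$, independently and with disjoint
palettes. An edge that is coloured more than once keeps any one of its colours.
The subgraphs are induced, so this is a partial strong edge-colouring of $G$. For
large $\Delta$, the number of colours is at most
\[
(p^2+p)(1+\delta)\Delta'^2\le(1+4\delta)\Delta^2 .
\]

The number of uncoloured edges at a vertex is at most a sum of $p+1$ independent
variables. Each takes values in $[0,\Delta']$ and has mean at most
$12\delta\Delta'$. By Hoeffding's inequality, the sum exceeds
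$13\delta(p+1)\Delta'$ with probability at most $\exp(-2\delta^2p)$. By
Lemma~\ref{lem:nibble}(iii), each such event is mutually independent of all but
$\Delta^{O(R')}$ of the others. By the Local Lemma, there is an outcome in which
every vertex meets at most $13\delta(p+1)\Delta'\le14\delta\Delta$ uncoloured edges.

An edge $xy$, and every edge in conflict with it, has an end in
$N(x)\cup N(y)$. So the uncoloured edges can be coloured greedily with at most
$28\delta\Delta^2$ new colours. In total we use at most
$(1+32\delta)\Delta^2\le(1+\varepsilon)\Delta^2$ colours.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frac}]
We use the same blow-up as in~\cite{CW}. Replace each vertex by a stable set of
size $r$, and each edge by a complete bipartite graph. The result is
$C_\ell$-free, since an $\ell$-cycle would project to an odd closed walk of length
$\ell$. For large $r$, it has a strong edge-colouring with at most
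$(1+\varepsilon)r^2\Delta^2$ colours. Each colour class projects to an induced
matching, and the $r^2$ copies of an edge have distinct colours. Give each
projected class weight $1/r^2$.
\end{proof}

A $C_\ell$-free graph may contain shorter odd cycles, but we now show that it has
few of them. As in~\cite{CKP}, the tool is the theorem of Erd\H{o}s and
Gallai~\cite{EG}: for $r\ge2$, an $n$-vertex graph with no path on $r$ vertices has
at most $(r-2)n/2$ edges.

\begin{lemma}\label{lem:cycles}
Let $\ell\ge5$ and $3\le j\le\ell$ be odd. In a $C_\ell$-free graph of maximum degree
at most $\Delta$, each vertex lies on at most $4\ell\Delta^{j-2}$ cycles of length $j$.
\end{lemma}

\begin{proof}
The neighbourhood of a vertex $v_1$ contains no path on $\ell-1$ vertices, which
settles the case $j=3$.

Let $j\ge5$, and fix one of the at most $\Delta^{j-3}$ paths
$P=v_1\cdots v_{j-2}$. Put $X=N(v_{j-2})\setminus V(P)$ and
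$Y=N(v_1)\setminus V(P)$. It suffices to show that at most $4\ell\Delta$ pairs in
$X\times Y$ are adjacent.

Assign each vertex of $X\cap Y$ to one of the two sets at random. This shows that
there are disjoint $X'\subseteq X$ and $Y'\subseteq Y$ such that $X'\times Y'$ contains
at least a quarter of the adjacent pairs. In the bipartite graph between $X'$ and
$Y'$, a path on $\ell-j+2$ vertices has one end in each part, so it would form an
$\ell$-cycle with $P$. Hence this bipartite graph has at most $\ell\Delta$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
Let $G$ be the given graph. Put $T=\lceil\delta^{-1}\log(1/\delta)\rceil$ and
$\rho_t=e^{-\delta t}$. Choose $d$ large in terms of $\delta$, so that in particular
Lemma~\ref{lem:main} applies with each of $\rho_0,\dots,\rho_T$. Then choose $q$ large
in terms of $d$ and $\delta$. Let $\lambda=(1-\delta)d/\Delta$. Asymptotic notation
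refers to $\Delta\to\infty$ with the other parameters fixed. It is uniform in $G$ and
in the vertices and edges concerned.

\medskip\noindent\emph{Trials.}
Given $H\subseteq E(G)$ and $t$, a \emph{trial} produces an induced matching
$M\subseteq H$ as follows. Choose a $\lambda$-random set $S\subseteq V(G)$, and
independent uniform labels $\psi(v)\in\{1,\dots,q\}$. Obtain $G_S$ from $G[S]$ by
deleting every vertex that, in $G[S]$,
\begin{itemize}
\item has degree more than $d$, or
\item has the same label as another vertex within distance $4$, or
\item lies on an odd cycle of length at most $g$.
\end{itemize}

Next we make $G_S$ regular. Let $G^*$ have vertex set $V(G_S)\times\{0,1\}^d$. Join
$(v,z)$ to $(v',z)$ if $vv'\in E(G_S)$. Join $(v,z)$ to $(v,z')$ if $z$ and $z'$
differ in exactly one coordinate, and its index exceeds the degree of $v$ in $G_S$.

Then $G^*$ is $d$-regular, and we identify $G_S$ with its induced subgraph $z=0$. A
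cycle of $G^*$ uses an even number of edges of the second kind. So $G^*$, like
$G_S$, has no odd cycle of length at most $g$. The map $(v,z)\mapsto(\psi(v),z)$ is a
proper colouring of $(G^*)^4$ with $2^dq$ colours.

Run the procedure of Lemma~\ref{lem:main} on $G^*$ with $\rho=\rho_t$. As its edge
set use $H\cap E(G_S)$, together with a new $\rho_t$-random subset of
$E(G^*)\setminus E(G_S)$. Let $M$ be the part of the output that lies in $G_S$.
Define $\alpha_t(e)=\Delta^2\Pr[e\in M]$, where the probability is computed for a
$\rho_t$-random $H$.

\begin{claim}\label{clm:trial}
For every vertex $v$, $\sum_{e\ni v}(1-\alpha_t(e))_+\le10\delta\Delta$.
\end{claim}

\begin{proof}
Condition on $v\in S$. We first show that, in expectation, at most $\delta d$ edges
of $G[S]$ at $v$ are missing from $G_S$.

The expected degree of $v$ in $G[S]$ is at most $d$. Suppose that a given edge lies
in $G[S]$. As $d$ is large, the probability that one of its ends has degree more
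than $d$ is at most $\delta/3$. The expected number of vertices within distance $4$
of its ends is bounded in terms of $d$. As $q$ is large, the probability that one of
its ends is deleted because of its label is also at most $\delta/3$.

By Lemma~\ref{lem:cycles}, for each odd $j\le g$, the expected number of $j$-cycles
of $G[S]$ through $v$ is $O(\Delta^{j-2}\lambda^{j-1})=o(1)$. Given any one of them,
the expected degree of $v$ is at most $d+j$. The expected number of pairs consisting
of a neighbour $u$ of $v$ and a $j$-cycle of $G[S]-v$ through $u$ is
$O(\Delta^{j-1}\lambda^j)=o(1)$. So short odd cycles account for $o(1)$ missing
edges, and the bound $\delta d$ follows.

For an edge $e\subseteq S$, let $\theta(e)=(1-d^2\Pr[e\in M\mid S,\psi])_+$. By
Lemma~\ref{lem:main} and the bound just proved,
\[
\sum_{e\ni v}\E[\theta(e)\mid e\subseteq S]
=\frac1\lambda\,\E\Bigl[\,\sum_{e\ni v,\ e\subseteq S}\theta(e)\Bigm|v\in S\Bigr]
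\le\frac{7\delta d}\lambda\le8\delta\Delta .
\]
Since $\Delta^2\lambda^2=(1-\delta)^2d^2$, we have
$\alpha_t(e)\ge1-2\delta-\E[\theta(e)\mid e\subseteq S]$. The claim follows.
\end{proof}

If $\alpha_t(e)>1$, we modify the trial so that it keeps $e$ in its output only with
probability $1/\alpha_t(e)$. We may thus assume that $\alpha_t(e)\le1$ for all $e$.

\medskip\noindent\emph{Phases.}
Let $H_0=E(G)$. In phase $t=0,\dots,T-1$, run $n_t=\lceil\delta\rho_t\Delta^2\rceil$
independent trials on $H_t$. Each trial has its own new colour, and an edge takes
the colour of the first trial that outputs it. Independently, \emph{abandon} each
$e\in H_t$ with probability $1-\exp(-\delta(1-\alpha_t(e)))$. Let $H_{t+1}$ consist
of the edges of $H_t$ that were neither coloured nor abandoned.

\begin{claim}\label{clm:random}
For fixed $r$ and $t\le T$, any $r$ distinct edges all lie in $H_t$ with probability
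$\rho_t^r+o(1)$.
\end{claim}

\begin{proof}
We use induction on $t$, for all $r$ at once. The case $t=0$ is trivial. Assume the
claim for $t$. By inclusion--exclusion, the restriction of $H_t$ to any bounded set
of edges is within $o(1)$ of a $\rho_t$-random set in total variation.

Fix an edge $e$. Let $X_e(H)=\Delta^2\Pr[e\in M\mid H]$ for a trial on $H$, and note
that $X_e(H)\le d^2$. Let $Y_e(H)=\alpha_t(e)/\rho_t$ if $e\in H$, and $Y_e(H)=0$
otherwise. We show that
\begin{equation}\label{eq:variance}
\E\bigl[(X_e(H_t)-Y_e(H_t))^2\bigr]=o(1).
\end{equation}

Let $\omega$ denote the random choices of a trial, conditioned on $e\subseteq S$, and
let $\omega'$ be an independent copy. Put
$f(\omega,H)=\Delta^2\lambda^2\mathbf 1[e\in M]-Y_e(H)$. This function is bounded,
it vanishes when $e\notin H$, and
\begin{equation}\label{eq:square}
(X_e(H)-Y_e(H))^2=\E_{\omega,\omega'}\bigl[f(\omega,H)f(\omega',H)\bigr].
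\end{equation}
The procedure is local and $G_S$ has maximum degree at most $d$. So $f(\omega,H)$
depends on $H$ only through a set $B(\omega)$ of boundedly many edges of $G[S]$, which
we take to include $e$. Any other edge lies in $B(\omega')$ with probability at most
$\lambda$. Hence $B(\omega)\cap B(\omega')=\{e\}$ with probability $1-o(1)$.

Suppose first that $H$ is $\rho_t$-random, conditioned on $e\in H$. Then $f$ has mean
zero, by the definition of $\alpha_t(e)$. For fixed $\omega,\omega'$ with
$B(\omega)\cap B(\omega')=\{e\}$, the two factors in~\eqref{eq:square} are
independent. So the expectation of~\eqref{eq:square} is $o(1)$ for a $\rho_t$-random
$H$. For fixed $\omega,\omega'$, the product is a bounded function of boundedly many
edges. Replacing $H$ by $H_t$ therefore changes its expectation by $o(1)$. This
proves~\eqref{eq:variance}.

Now let $e_1,\dots,e_r$ be distinct edges. A trial outputs two given edges with
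probability at most $\lambda^3=O(\Delta^{-3})$. Given $H_t$, the probability that no
trial of phase $t$ outputs any $e_i$ is thus
\[
\Bigl(1-\Delta^{-2}\sum_iX_{e_i}(H_t)+O(\Delta^{-3})\Bigr)^{n_t}
=\exp\Bigl(-\delta\rho_t\sum_iX_{e_i}(H_t)\Bigr)+o(1).
\]
By~\eqref{eq:variance}, the probability that all the $e_i$ lie in $H_{t+1}$ is
\[
\rho_t^r\prod_i\exp\bigl(-\delta\alpha_t(e_i)\bigr)\exp\bigl(-\delta(1-\alpha_t(e_i))\bigr)+o(1)
=\rho_{t+1}^r+o(1).\qedhere
\]
\end{proof}

Each colour class is an induced matching of $G$. We have
$\delta\sum_t\rho_t\le\delta/(1-e^{-\delta})<1+\delta$, so
$\sum_tn_t\le(1+\delta)\Delta^2$ for large $\Delta$. This proves (i).

An uncoloured edge was abandoned or lies in $H_T$. By Claims~\ref{clm:trial}
and~\ref{clm:random}, the expected number of such edges at $v$ is at most
\[
\sum_{t<T}\delta\rho_t\sum_{e\ni v}(1-\alpha_t(e))+\rho_T\Delta+o(\Delta)
\le10\delta(1+\delta)\Delta+\delta\Delta+o(\Delta)\le12\delta\Delta .
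\]
This proves (ii).

Finally, attach the variables used at a vertex $(v,z)$ of $G^*$ to $v$, and those
used at an edge to one of its ends. Each phase passes information over a bounded
distance in $G$, and there are $T$ phases. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BFS}
G.~E. Blelloch, J.~T. Fineman and J.~Shun.
Greedy sequential maximal independent set and matching are parallel on average.
In \emph{Proc.\ SPAA 2012}, 308--317.

\bibitem{CKP}
W.~Cames van Batenburg, R.~J. Kang and F.~Pirot.
Strong cliques and forbidden cycles. arXiv:1903.06087, 2019.

\bibitem{CW}
J.~Cheng and R.~Wang.
The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of large maximum degree.
arXiv:2612.29989, 2026.

\bibitem{Erd}
P.~Erd\H{o}s.
Problems and results in combinatorial analysis and graph theory.
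\emph{Discrete Math.}, 72:81--92, 1988.

\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai.
On maximal paths and circuits of graphs.
\emph{Acta Math.\ Acad.\ Sci.\ Hungar.}, 10:337--356, 1959.

\bibitem{FGST}
R.~J. Faudree, A.~Gy\'arf\'as, R.~H. Schelp and Zs.~Tuza.
Induced matchings in bipartite graphs.
\emph{Discrete Math.}, 78:83--87, 1989.

\bibitem{LYZ}
R.~Luo, G.~Yu and X.~Zhou.
The Brualdi--Quinn conjecture on strong edge-coloring holds fractionally and
asymptotically. arXiv:2611.10883, 2026.

\bibitem{Mah}
M.~Mahdian.
\emph{The strong chromatic index of graphs}.
Master's thesis, University of Toronto, 2000.

\bibitem{MR}
M.~Molloy and B.~Reed.
A bound on the strong chromatic index of a graph.
\emph{J.\ Combin.\ Theory Ser.\ B}, 69:103--109, 1997.

\bibitem{Rod}
V.~R\"odl.
On a packing and covering problem.
\emph{European J.\ Combin.}, 6:69--78, 1985.

\bibitem{Wan}
R.~Wang.
Strong edge coloring via random star forests. arXiv:2612.02357, 2026.

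\end{thebibliography}
\end{document}
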